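\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{braket}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{Fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\Qp}{Q_{\pm}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\sdeg}{sdeg}

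\title{On the Exact Quantum Query Complexity of\\ Inner Product and Direct Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exact quantum query complexity $Q_E$ of the $n$-bit inner product function is known to lie between $n/2$ and $\lceil 5n/8\rceil$. The upper bound is due to Mukherjee and Maitra, who asked for tight bounds. This paper determines the value for every even $n$, as a special case of general bounds on the XOR of Boolean functions. We prove the following.
\begin{enumerate}
\item Inner product has $Q_E=n/2+1$. More generally, every direct sum of monomials on $n$ variables, with largest monomial of size $b$, has $Q_E=\lfloor (n+b)/2\rfloor$. No bent function needs fewer queries than inner product.
\item The XOR of any $m$ decision trees of depth $d$ can be computed exactly with $\lfloor (m+1)d/2\rfloor$ quantum queries. Thus the factor-two saving for the parity of bits extends to the parity of arbitrary adaptive computations. The same method computes every $\mathbb F_2$-polynomial whose interaction graph has pathwidth $p$ with $\lfloor (n+p)/2\rfloor+1$ queries.
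\item If $h$ is nonconstant and $g$ depends on other variables, then $Q_E(h\oplus g)\ge \ndeg(h)+\lfloor \deg(g)/2\rfloor$, where $\ndeg$ is the nondeterministic degree. The proof uses the intermediate states of the algorithm, and the bound can exceed the sum-of-squares degree by a factor of $3/2$.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An exact quantum algorithm must give the right answer with certainty on every input. The oldest example computes the XOR of two bits with one query \cite{Deu85,CEMM98}. It gives the optimal $\lceil n/2\rceil$-query algorithm for parity \cite{BBC01,FGGS98}. Exact algorithms can also have a superlinear advantage over deterministic ones \cite{Amb13}. However, the precise value of the exact quantum query complexity $Q_E(f)$ is known for few natural families, and most of them are symmetric \cite{MJM15,AIS13,AIN17,YY23}.

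Perhaps the simplest nonlinear relative of parity is the inner product function
\[
\IP_n(x)=x_1x_2\oplus x_3x_4\oplus\cdots\oplus x_{n-1}x_n \qquad (n\text{ even}).
\]
It has real degree $n$, so $Q_E(\IP_n)\ge n/2$. Reading one variable of each pair and then computing a parity gives $Q_E(\IP_n)\le\lceil 3n/4\rceil$, and this argument applies to all Maiorana--McFarland bent functions \cite{MM20a}. Mukherjee and Maitra \cite{MM20b} improved the upper bound to $\lceil 5n/8\rceil$ for a subclass containing $\IP_n$. They reported the values $Q_E(\IP_4)=3$ and $Q_E(\IP_6)=4$, and listed tight bounds as the main open problem for that class. To our knowledge, the gap between $n/2$ and $5n/8$ has not been narrowed since.

In this paper, we close the gap for inner product. We do so by studying a more general question.
\begin{quote}
The XOR of $m$ bits costs half a quantum query per bit. What does the XOR of $m$ functions cost?
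\end{quote}

\subsection{Our Motivation and Contribution}
The usual algorithm for parity gives no saving when the bits are replaced by functions. It needs each function as a phase, and obtaining that phase from a decision tree requires computing and then uncomputing the tree. The factor two gained from the parity trick is lost to uncomputation. On the lower bound side, we will see that the usual polynomial arguments are not tight even for the XOR of two $\AND$ functions.

We overcome both difficulties. Below, $D$ is the deterministic query complexity, $\deg$ is the real degree, and $\ndeg$ is the nondeterministic degree. All functions are total.
\begin{enumerate}
\item We determine the exact quantum query complexity of every direct sum of monomials, and in particular of inner product (Theorem~\ref{th:monomials}). We also show that inner product is an easiest bent function (Theorem~\ref{th:bent}).

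\item We give an exact algorithm for the XOR of arbitrary decision trees, which may share variables (Theorem~\ref{th:upper}). It determines the cost per copy of the XOR of many copies of any function with $\deg=D$ (Corollary~\ref{cor:power}). It also extends van Dam's oracle interrogation \cite{vD98} from bits to decision trees (Corollary~\ref{cor:batch}). A variant handles polynomials of small pathwidth (Theorem~\ref{th:pathwidth}).

\item We prove a lower bound of the same form as the upper bound (Theorem~\ref{th:lower}). It can be larger than the sum-of-squares degree (Corollary~\ref{cor:sos}).
\end{enumerate}

\begin{restatable}{theorem}{monomials}\label{th:monomials}
Let $S_1,\dots,S_m$ be a partition of $[n]$ into nonempty sets, and let $b=\max_k|S_k|$. Then
\[
Q_E\Bigl(\bigoplus_{k=1}^m\prod_{i\in S_k}x_i\Bigr)=\floor{\frac{n+b}{2}}.
\]
In particular, $Q_E(\IP_n)=n/2+1$ for every even $n\ge2$.
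\end{restatable}

\begin{restatable}{theorem}{bent}\label{th:bent}
Every bent function $f$ on $n\ge 2$ variables satisfies $Q_E(f)\ge n/2+1$.
\end{restatable}

\begin{restatable}{theorem}{upperxor}\label{th:upper}
Let $f_1,\dots,f_m:\B^n\to\B$ be nonconstant, with $D(f_1)\ge\cdots\ge D(f_m)$. Then
\[
Q_E(f_1\oplus\cdots\oplus f_m)\le D(f_1)+\floor{\frac12\sum_{k=2}^m D(f_k)}.
\]
\end{restatable}

\begin{restatable}{corollary}{power}\label{cor:power}
Suppose $\deg(f)=D(f)=d\ge1$, and let $f^{\oplus m}$ be the XOR of $m$ copies of $f$ on disjoint variables. Then
\[
\ceil{md/2}\le Q_E(f^{\oplus m})\le\floor{(m+1)d/2}.
\]
\end{restatable}

\begin{restatable}{corollary}{batch}\label{cor:batch}
Let $f_1,\dots,f_m:\B^n\to\B$ satisfy $D(f_k)\le d$ for all $k$. There is a quantum algorithm that makes at most $(m/2+\sqrt m+1)d$ queries and outputs the whole string $(f_1(x),\dots,f_m(x))$ with probability at least $1-e^{-2}$.
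\end{restatable}

\begin{restatable}{theorem}{pathwidth}\label{th:pathwidth}
Let $f=f_1\oplus\cdots\oplus f_m$, where $f_k$ depends only on the variables in $S_k\subseteq[n]$. If the interaction graph of $S_1,\dots,S_m$ has pathwidth $p$, then
\[
Q_E(f)\le\floor{\frac{n+p}{2}}+1.
\]
\end{restatable}

\begin{restatable}{theorem}{lowerxor}\label{th:lower}
Let $h$ and $g$ be Boolean functions on disjoint sets of variables, with $h$ nonconstant. Then
\[
Q_E(h\oplus g)\ge\max\{\ndeg(h),\ndeg(1-h)\}+\floor{\frac{\deg(g)}{2}}.
\]
\end{restatable}

\begin{restatable}{corollary}{sos}\label{cor:sos}
Let $f$ be the XOR of two copies of $\AND_b$ on disjoint variables. Then the two-sided sum-of-squares degree of $f$ is $b$, whereas $Q_E(f)=\floor{3b/2}$.
\end{restatable}

\begin{remark}
Corollary~\ref{cor:power} applies even when a single copy of $f$ has no exact quantum speedup, as for $f=\AND_d$. Its hypothesis holds for every function on $d$ bits whose top Fourier coefficient is nonzero.
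\end{remark}

\subsection{Proof Techniques}
Both bounds are proved for algorithms that produce the phase $(-1)^{f(x)}$ and leave nothing else behind. Up to rounding, this task costs exactly twice as much as computing $f$ (Lemma~\ref{lemma:half}).

\subsubsection{Replacing One Input Bit by Another}
Suppose a qubit holds $x_i$. In the Hadamard basis, erasing $x_i$ needs a query in only one of the two branches. The other branch is free to query a different variable $x_j$. Hence one query replaces $x_i$ by $x_j$. We use this to uncompute one decision tree while computing the next. Only the last uncomputation has to be paid for separately.

\subsubsection{Degree Bounds from Both Ends}
Consider a $T$-query algorithm that produces the phase $F=(-1)^f$. Its state $\psi_t$ after $t$ queries has degree at most $t$. Running the algorithm backwards shows that $F\psi_t$ has degree at most $T-t$. For $f=h\oplus g$, we define a progress measure from a dual witness for $h$. The measure is a function of the variables of $g$, and it moves from the constant $0$ to the constant $2$. After multiplication by $(-1)^g$, each of its increments has low degree. Summing the increments then bounds $\deg(g)$ in terms of $T$.

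\subsection{Related Work}
The closest work is that of Mukherjee and Maitra \cite{MM20b}. Their algorithm splits a function into two parts and computes the two phases in two branches of a superposition. It then removes the stored bits by an untangling protocol, in which each query addresses different variables in the two branches. Our replacement step is a relative of this protocol, and both descend from Deutsch's algorithm \cite{Deu85,CEMM98}. The new point is that a query can erase one bit and load another, so the step can be chained through any number of parts. Their paper also gives optimal $\lfloor 3n/4\rfloor$-query algorithms for another class of functions, where the lower bound follows from a restriction to $\AND$.

Producing a clean phase is called $(-1)$-computing by Ambainis \cite{Amb13}. Lee and Roland \cite{LR13} used this form of output to prove a strong direct product theorem and an XOR lemma for bounded-error algorithms. Their results do not determine leading constants. Exact algorithms for composed functions have recently been studied by Chiruvella, Kayal, Mittal, Paraashar and Saurabh \cite{CKMPS26}. Pednekar and Podder \cite{PP26} showed that $Q_E$ does not compose multiplicatively.

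The standard lower bounds on $Q_E$ apply the polynomial method \cite{BBC01} to the final state. They include the nondeterministic degree \cite{dW03} and the sum-of-squares degree \cite{KLW15,AIN17}. The latter was recently used to prove $Q_E(f)\ge\lceil n/2\rceil$ for all nonconstant symmetric functions \cite{Sym26}; see also \cite{XXZW26}. Our lower bound combines the polynomial method with a progress measure on inner products of states, an idea that comes from the adversary method \cite{Amb02}. We control the degree of each increment, whereas the adversary method controls its size.

\subsection{Organization}
Section~\ref{sec:pre} fixes the model and relates exact computation to phase computation. Section~\ref{sec:xor} proves the upper and lower bounds for the XOR of Boolean functions. Section~\ref{sec:ip} applies them to inner product and to direct sums of monomials, and treats bent functions. Section~\ref{sec:pw} handles polynomials of small pathwidth. Section~\ref{sec:con} lists what remains open.

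\section{Preliminary}\label{sec:pre}
Let $[n]=\{1,\dots,n\}$. For an input $x\in\B^n$, we set $x_0=0$ and call $0$ the dummy address. For $S\subseteq[n]$, let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. The Fourier coefficients of $F:\B^n\to\mathbb R$ are $\widehat F(S)=2^{-n}\sum_xF(x)\chi_S(x)$.

\subsection{Query Models}
We write $D(f)$ for the least depth of a decision tree computing $f$. A quantum algorithm acts on a query register and a workspace. Its oracle is
\[
O_x\ket{i}\ket{z}=(-1)^{x_i}\ket{i}\ket{z},\qquad i\in\{0,1,\dots,n\}.
\]
This oracle and the usual bit-flip oracle simulate each other with one query. A $T$-query algorithm is a product $\mathcal A_x=U_TO_xU_{T-1}\cdots U_1O_xU_0$, where the unitaries $U_t$ do not depend on $x$. It is applied to a fixed state $\ket0$. The exact quantum query complexity $Q_E(f)$ is the least $T$ for which a fixed projective measurement of $\mathcal A_x\ket0$ returns $f(x)$ with certainty for every $x$.

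Since $O_x^\dagger=O_x$, the inverse of a $T$-query algorithm is a $T$-query algorithm. We also use the following standard fact.

\begin{Fact}\label{fact:control}
Suppose each algorithm $\mathcal A^{(c)}$ in a finite family makes at most $T$ queries. Then $\sum_c\ket c\bra c\otimes\mathcal A^{(c)}_x$ can be implemented with $T$ queries.
\end{Fact}
Indeed, pad each algorithm to $T$ queries using the dummy address, and control the unitaries between the queries on $c$.

\begin{definition}[Phase query complexity]
A \emph{phase algorithm} for $f$ is an algorithm with $\mathcal A_x\ket0=(-1)^{f(x)}\ket0$ for every $x$. We write $\Qp(f)$ for the least number of queries made by such an algorithm.
\end{definition}

Note that $\Qp(1-f)=\Qp(f)$. The next lemma is compute--uncompute in one direction and Deutsch's trick in the other.

\begin{lemma}\label{lemma:half}
For every Boolean function $f$, we have $Q_E(f)=\ceil{\Qp(f)/2}$.
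\end{lemma}
\begin{proof}
Let $\mathcal A$ compute $f$ exactly with the measurement $\{\Pi_0,\Pi_1\}$. Then
\[
\mathcal A_x^\dagger(\Pi_0-\Pi_1)\mathcal A_x\ket0=(-1)^{f(x)}\ket0.
\]
Hence $\Qp(f)\le 2Q_E(f)$.

Conversely, write a $T$-query phase algorithm as $\mathcal C_x\mathcal B_x$, where $\mathcal B$ makes $\ceil{T/2}$ queries and $\mathcal C$ makes $\floor{T/2}$ queries. Then $\mathcal C_x^\dagger\ket0=(-1)^{f(x)}\mathcal B_x\ket0$. By Fact~\ref{fact:control}, $\ceil{T/2}$ queries suffice to prepare
\[
\frac{\ket0\otimes\mathcal B_x\ket0+\ket1\otimes\mathcal C_x^\dagger\ket0}{\sqrt2}
=\frac{\ket0+(-1)^{f(x)}\ket1}{\sqrt2}\otimes\mathcal B_x\ket0 .
\]
Measuring the first qubit in the Hadamard basis gives $f(x)$.
\end{proof}

\subsection{Complexity Measures}
A function from $\B^n$ to a complex vector space has a unique multilinear expansion with vector coefficients. Its \emph{degree} is the degree of this expansion, and the zero function has degree $-\infty$. Applying a fixed linear map does not increase the degree. Applying $O_x$ increases it by at most one. For vector-valued functions $\varphi$ and $\varphi'$, the pointwise inner product satisfies
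\begin{equation}\label{eq:degip}
\deg\ip{\varphi}{\varphi'}\le\deg\varphi+\deg\varphi'.
\end{equation}

For a Boolean function $f$, we let $\deg(f)$ be the degree of $(-1)^f$, so constant functions have degree $0$. If $f$ and $g$ depend on disjoint variables, then $\deg(f\oplus g)=\deg(f)+\deg(g)$.

\begin{Fact}[\cite{BBC01}]\label{fact:deg}
Every Boolean function satisfies $Q_E(f)\ge\deg(f)/2$.
\end{Fact}

\begin{definition}[Nondeterministic degree]
The nondeterministic degree $\ndeg(h)$ is the least degree of a real polynomial $q$ such that, on the cube, $q(u)\ne0$ if and only if $h(u)=1$.
\end{definition}

A function supported on the single point $1^b$ is a multiple of $u_1\cdots u_b$. Thus $\ndeg(\AND_b)=\deg(\AND_b)=D(\AND_b)=b$.

\begin{definition}[Two-sided sum-of-squares degree]
We write $\sdeg(f)$ for the least $d$ such that, on the cube, both $f$ and $1-f$ are sums of squares of real polynomials of degree at most $d$.
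\end{definition}

The final amplitudes of a $T$-query algorithm have degree at most $T$. Therefore $Q_E(f)\ge\sdeg(f)\ge\deg(f)/2$.

\begin{definition}[Bent function]
A function $f:\B^n\to\B$ is \emph{bent} if every Fourier coefficient of $(-1)^f$ has absolute value $2^{-n/2}$.
\end{definition}

Bent functions exist only for even $n$, and $\IP_n$ is bent \cite{Rot76}.

\subsection{Path Decompositions}
The \emph{interaction graph} of sets $S_1,\dots,S_m\subseteq[n]$ has vertex set $[n]$. Two vertices are adjacent if some $S_k$ contains both. A \emph{path decomposition} of a graph is a sequence of vertex sets, called bags, with two properties. Every edge lies in some bag, and the bags containing any given vertex form a nonempty interval of the sequence. The \emph{pathwidth} is the least possible size of the largest bag, minus one.

Pairwise intersecting intervals have a common point. Hence every clique, and in particular every $S_k$, is contained in a bag.

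\section{The Exact Quantum Query Complexity of the XOR of Boolean Functions}\label{sec:xor}
We prove Theorem~\ref{th:upper} and its corollaries in Section~\ref{subsec:upper}, and Theorem~\ref{th:lower} in Section~\ref{subsec:lower}.

\subsection{The Upper Bound}\label{subsec:upper}
In this subsection, the query register is in the state $\ket0$ between operations, and we omit it. To query an address that is a function of the workspace, we compute the address into the query register, apply $O_x$, and uncompute the address. This costs one query.

\begin{lemma}[Replacement Lemma]\label{lemma:replace}
Let the workspace consist of one qubit and other registers with basis states $\ket z$. Let $i(z),j(z)\in\{0,\dots,n\}$ be addresses that do not depend on the input. There is a one-query operation that, for all $x$ and $z$, maps
\[
\ket z\ket{x_{i(z)}}\longmapsto\ket z\ket{x_{j(z)}}.
\]
\end{lemma}
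\begin{proof}
Write $i=i(z)$ and $j=j(z)$. Apply a Hadamard gate to the qubit. Query address $j$ if the qubit is $0$, and address $i$ if it is $1$. Then apply a NOT gate and another Hadamard gate. The qubit evolves as
\[
\ket{x_i}\longmapsto\frac{\ket0+(-1)^{x_i}\ket1}{\sqrt2}
\longmapsto\frac{(-1)^{x_j}\ket0+\ket1}{\sqrt2}
\longmapsto\frac{\ket0+(-1)^{x_j}\ket1}{\sqrt2}
\longmapsto\ket{x_j}.\qedhere
\]
\end{proof}

We call this operation \emph{replacing $x_i$ by $x_j$}. Since $x_0=0$, the case $i=0$ loads $x_j$ into a fresh qubit, and the case $j=0$ erases $x_i$. No phase is introduced in any case.

\begin{lemma}\label{lemma:phaseupper}
Let $f_1,\dots,f_m$ be nonconstant, and suppose that $d_k=D(f_k)$ satisfies $d_1\ge\cdots\ge d_m$. Then
\[
\Qp(f_1\oplus\cdots\oplus f_m)\le d_1-1+\sum_{k=1}^md_k .
\]
\end{lemma}
\begin{proof}
Fix an optimal decision tree for each $f_k$. Pad it with queries to the dummy address so that it is a complete binary tree of depth $d_k$. Let $q_k(c_1,\dots,c_{s-1})$ be the address that this tree queries after receiving the answers $c_1,\dots,c_{s-1}$. On input $x$, denote its answers by $c^k_1,\dots,c^k_{d_k}$. Set $\ell_k=d_k-1$ and $\ell_{m+1}=0$.

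Every Boolean function of one bit is affine. So there are Boolean functions $e_k$ and $e'_k$ of the first $\ell_k$ answers such that
\begin{equation}\label{eq:lastquery}
f_k(x)=e_k(c^k_1,\dots,c^k_{\ell_k})\oplus\bigl(e'_k(c^k_1,\dots,c^k_{\ell_k})\cdot c^k_{d_k}\bigr).
\end{equation}
Suppose the first $\ell_k$ answers are stored. Then one query produces the phase $(-1)^{f_k(x)}$. We query the address $q_k(c^k_1,\dots,c^k_{\ell_k})$ if $e'_k=1$, and the dummy address otherwise. We then multiply by $(-1)^{e_k}$, which needs no query.

Algorithm~\ref{al:trees} uses two registers $A$ and $B$, each with $\ell_1$ qubits and initially zero.

\begin{algorithm}[ht]
\caption{A phase algorithm for $f_1\oplus\cdots\oplus f_m$.}\label{al:trees}
\For{$s=1$ \KwTo $\ell_1$}{
Load the input bit at address $q_1(A_1,\dots,A_{s-1})$ into $A_s$\;
}
\For{$k=1$ \KwTo $m$}{
Apply the phase $(-1)^{f_k(x)}$ with one query, using (\ref{eq:lastquery})\;
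\For{$s=1$ \KwTo $\ell_k$}{
Let $t=\ell_k-s+1$ and $i=q_k(A_1,\dots,A_{t-1})$\;
Let $j=q_{k+1}(B_1,\dots,B_{s-1})$ if $s\le\ell_{k+1}$, and $j=0$ otherwise\;
In the qubit $A_t$, replace $x_i$ by $x_j$\;
Swap the qubits $A_t$ and $B_s$\;
}
Swap the registers $A$ and $B$\;
}
\end{algorithm}

We claim that, at the start of round $k$, the register $A$ holds $(c^k_1,\dots,c^k_{\ell_k},0,\dots,0)$ and $B$ is zero. The first loop ensures this for $k=1$. Assume it holds for round $k$. We show by induction on $s$ that, after $s$ iterations of the inner loop,
\[
A=(c^k_1,\dots,c^k_{\ell_k-s},0,\dots,0),\qquad
B=(c^{k+1}_1,\dots,c^{k+1}_{\min\{s,\ell_{k+1}\}},0,\dots,0).
\]
Just before iteration $s$, the qubit $A_t$ holds $c^k_t=x_i$. Both $i$ and $j$ are functions of qubits other than $A_t$, so Lemma~\ref{lemma:replace} applies. After the replacement, $A_t$ holds $c^{k+1}_s$ if $s\le\ell_{k+1}$, and $0$ otherwise. The qubit $B_s$ is zero, so the swap gives the stated contents.

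Since $\ell_{k+1}\le\ell_k$, the inner loop ends with $A$ zero and with the first $\ell_{k+1}$ answers of the next tree in $B$. Swapping the registers proves the claim for round $k+1$. After round $m$, both registers are zero, and the total phase is $\prod_k(-1)^{f_k(x)}$. The number of queries is
\[
\ell_1+\sum_{k=1}^m(1+\ell_k)=d_1-1+\sum_{k=1}^md_k.\qedhere
\]
\end{proof}

Now Lemmas~\ref{lemma:half} and~\ref{lemma:phaseupper} give
\[
Q_E(f_1\oplus\cdots\oplus f_m)\le\ceil{\frac{2d_1-1+\sum_{k\ge2}d_k}{2}}=d_1+\floor{\frac12\sum_{k\ge2}d_k},
\]
which proves the theorem that we restate here.
\upperxor*

\power*
\begin{proof}
We have $\deg(f^{\oplus m})=md$, so the lower bound follows from Fact~\ref{fact:deg}. The upper bound is Theorem~\ref{th:upper}.
\end{proof}

\batch*
\begin{proof}
We follow van Dam \cite{vD98}, using Lemma~\ref{lemma:phaseupper} to implement the phases. Let $y=(f_1(x),\dots,f_m(x))$. Let $\mathcal S$ be the family of sets $S\subseteq[m]$ with $|S|\le m/2+\sqrt m$. For $S\in\mathcal S$, the phase $\chi_S(y)$ can be produced with at most $(|S|+1)d$ queries. Here constant functions only contribute a fixed sign. By Fact~\ref{fact:control}, we can prepare
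\[
|\mathcal S|^{-1/2}\sum_{S\in\mathcal S}\chi_S(y)\ket S
\]
with at most $(m/2+\sqrt m+1)d$ queries. Apply a Hadamard gate to each of the $m$ qubits and measure. The outcome is $y$ with probability $|\mathcal S|/2^m$. By Hoeffding's inequality, this is at least $1-e^{-2}$.
\end{proof}

\subsection{The Lower Bound}\label{subsec:lower}
Fix a $T$-query phase algorithm for $f$, and let $F=(-1)^f$. For $0\le t\le T$, let
\[
\psi_t(x)=U_tO_xU_{t-1}\cdots O_xU_0\ket0 .
\]
Each $\psi_t(x)$ is a unit vector. We first bound the degree of these states from both ends of the computation.

\begin{lemma}\label{lemma:twosided}
For $0\le t\le T$, we have $\deg\psi_t\le t$ and $\deg(F\psi_t)\le T-t$. For $t<T$, we also have $\deg(FO_x\psi_t)\le T-t-1$.
\end{lemma}
\begin{proof}
The function $\psi_0$ is constant and $\psi_{t+1}=U_{t+1}O_x\psi_t$. This gives the first bound. Since $F^2=1$, the function $F\psi_T=\ket0$ is constant as well. Moreover, $F(x)$ is a scalar, so
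\[
FO_x\psi_t=U_{t+1}^\dagger(F\psi_{t+1}),\qquad F\psi_t=O_xU_{t+1}^\dagger(F\psi_{t+1}).
\]
The other two bounds follow by downward induction on $t$.
\end{proof}

Next we recall the dual form of the nondeterministic degree.

\begin{lemma}\label{lemma:dual}
Let $h:\B^b\to\B$ be nonconstant, and let $r=\ndeg(h)$. There are a point $a\in h^{-1}(1)$ and a function $\lambda:\B^b\to\mathbb R$ such that
\begin{enumerate}
\item[(1)] $\lambda(a)=1$, and $\lambda$ vanishes on $h^{-1}(1)\setminus\{a\}$;
\item[(2)] $\sum_u\lambda(u)q(u)=0$ for every polynomial $q$ of degree less than $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the space of real polynomials of degree less than $r$ that vanish on $h^{-1}(0)$. Suppose that for each $a\in h^{-1}(1)$, some element of $V$ is nonzero at $a$. A real vector space is not a finite union of proper subspaces. So a single element of $V$ would be nonzero on all of $h^{-1}(1)$, contrary to the definition of $r$. Hence all of $V$ vanishes at some $a\in h^{-1}(1)$.

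On polynomials of degree less than $r$, evaluation at $a$ therefore vanishes on the common kernel of the evaluations at the points of $h^{-1}(0)$. So it is a linear combination of those evaluations. This linear relation defines $\lambda$.
\end{proof}

For example, if $h=\AND_b$, we can take $a=1^b$ and $\lambda(u)=(-1)^{b-|u|}$.

\begin{lemma}\label{lemma:phaselower}
Let $f(u,v)=h(u)\oplus g(v)$, where $h:\B^b\to\B$ is nonconstant. Then
\[
\Qp(f)\ge\deg(g)+2\ndeg(h)-1.
\]
\end{lemma}
\begin{proof}
Let $r=\ndeg(h)\ge1$, and take $a$ and $\lambda$ from Lemma~\ref{lemma:dual}. Write $H=(-1)^h$ and $G=(-1)^g$, so that $F(u,v)=H(u)G(v)$. The variables $u_1,\dots,u_b$ have addresses $1,\dots,b$. For a vector-valued function $\varphi(u,v)$ and $i\in[b]$, define functions of $v$ by
\[
(\Lambda\varphi)(v)=\sum_u\lambda(u)\varphi(u,v),\qquad
(\Lambda_i\varphi)(v)=\sum_{u:\,u_i\ne a_i}\lambda(u)\varphi(u,v).
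\]
We use two properties of these maps.

First, $\Lambda$ annihilates every monomial that contains fewer than $r$ of the variables $u_i$. Also, $\Lambda_i\varphi$ is $\Lambda$ applied to the product of $\varphi$ with the indicator of $u_i\neq a_i$, and this indicator has degree one. Hence
\begin{equation}\label{eq:drop}
\deg(\Lambda\varphi)\le\deg\varphi-r,\qquad\deg(\Lambda_i\varphi)\le\deg\varphi-r+1.
\end{equation}
Second, $H(a)=-1$, while $H=1$ on the rest of the support of $\lambda$. The point $a$ does not occur in the sum defining $\Lambda_i$. Hence
\begin{equation}\label{eq:flip}
\Lambda(H\varphi)=\Lambda\varphi-2\varphi(a,\cdot),\qquad\Lambda_i(H\varphi)=\Lambda_i\varphi.
\end{equation}

Now fix a $T$-query phase algorithm for $f$, with states $\psi_t$ as above. Define the progress measure
\[
\Phi_t(v)=\sum_u\lambda(u)\ip{\psi_t(a,v)}{\psi_t(u,v)}.
\]
Since $r\ge1$, we have $\sum_u\lambda(u)=0$. The state $\psi_0$ does not depend on the input, and $\psi_T(u,v)=H(u)G(v)\ket0$. Therefore, for every $v$,
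\begin{equation}\label{eq:ends}
\Phi_0(v)=0,\qquad\Phi_T(v)=H(a)\sum_u\lambda(u)H(u)=(-1)\cdot(-2)=2.
\end{equation}

Let $\psi_t^{\,i}$ be the projection of $\psi_t$ onto the subspace in which the query register holds $i$. The unitary $U_{t+1}$ preserves inner products. The oracles for $(a,v)$ and $(u,v)$ differ exactly at the addresses $i\in[b]$ with $u_i\ne a_i$, where they have opposite signs. Thus
\begin{equation}\label{eq:step}
\Phi_{t+1}-\Phi_t=-2\sum_{i=1}^b\ip{\psi_t^{\,i}(a,\cdot)}{\Lambda_i\psi_t^{\,i}}.
\end{equation}

\begin{claim}\label{claim:step}
For $0\le t<T$ and $i\in[b]$, the function $G\cdot\ip{\psi_t^{\,i}(a,\cdot)}{\Lambda_i\psi_t^{\,i}}$ has degree at most $T-2r+1$.
\end{claim}
\begin{proof}
Put $\varphi=\psi_t^{\,i}$. Applying the projection to the three bounds of Lemma~\ref{lemma:twosided} gives
\[
\deg\varphi\le t,\qquad\deg(F\varphi)\le T-t,\qquad\deg\bigl((-1)^{u_i}F\varphi\bigr)\le T-t-1.
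\]
Let $\alpha=\Lambda\varphi$, $\beta=\Lambda(H\varphi)$ and $\sigma=\Lambda_i\varphi$. By (\ref{eq:drop}),
\[
\deg\alpha\le t-r,\qquad\deg\sigma\le t-r+1.
\]
The factor $G$ does not depend on $u$, so $G\beta=\Lambda(F\varphi)$. The sign $(-1)^{u_i}$ is constant in the sum defining $\Lambda_i$, so (\ref{eq:flip}) gives $G\sigma=\pm\Lambda_i\bigl((-1)^{u_i}F\varphi\bigr)$. By (\ref{eq:drop}) again,
\[
\deg(G\beta)\le T-t-r,\qquad\deg(G\sigma)\le T-t-r.
\]
Finally, (\ref{eq:flip}) gives $2\varphi(a,\cdot)=\alpha-\beta$. Since $G$ is real,
\[
2G\cdot\ip{\varphi(a,\cdot)}{\sigma}=\ip{\alpha}{G\sigma}-\ip{G\beta}{\sigma}.
\]
By (\ref{eq:degip}), the first term has degree at most $T-2r$, and the second has degree at most $T-2r+1$.
\end{proof}

By (\ref{eq:ends}), we have
\[
2G=\sum_{t=0}^{T-1}G\cdot(\Phi_{t+1}-\Phi_t).
\]
By (\ref{eq:step}) and Claim~\ref{claim:step}, each summand has degree at most $T-2r+1$. Hence $\deg(g)\le T-2r+1$.
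\end{proof}

Replacing $h$ by $1-h$ negates $f$ and leaves $\Qp(f)$ unchanged. So Lemma~\ref{lemma:phaselower} gives $\Qp(f)\ge\deg(g)+2r-1$ with $r=\max\{\ndeg(h),\ndeg(1-h)\}$. By Lemma~\ref{lemma:half},
\[
Q_E(f)\ge\ceil{\frac{\deg(g)+2r-1}{2}}=r+\floor{\frac{\deg(g)}2}.
\]
This completes the proof of the following theorem.
\lowerxor*

\section{The Exact Quantum Query Complexity of Inner Product and Related Functions}\label{sec:ip}

\subsection{Direct Sums of Monomials}
The bounds of Section~\ref{sec:xor} coincide for direct sums of monomials.

\monomials*
\begin{proof}
Order the sets so that $b=|S_1|\ge\cdots\ge|S_m|$, and let $f_k=\prod_{i\in S_k}x_i$. Since $D(f_k)=|S_k|$, Theorem~\ref{th:upper} gives the upper bound $b+\floor{(n-b)/2}$.

For the lower bound, let $h=f_1$ and $g=f_2\oplus\cdots\oplus f_m$, with $g=0$ if $m=1$. Then $\ndeg(h)=b$ and $\deg(g)=n-b$. Theorem~\ref{th:lower} gives the lower bound $b+\floor{(n-b)/2}$. This number equals $\floor{(n+b)/2}$. Inner product is the case in which all sets have size two.
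\end{proof}

\begin{remark}
For inner product, Algorithm~\ref{al:trees} is particularly simple. Load $x_1$ into a qubit and use one query to apply the phase $(-1)^{x_1x_2}$. Replace $x_1$ by $x_3$ and apply the phase $(-1)^{x_3x_4}$. Continue in this way, and finally erase $x_{n-1}$. This takes $n+1$ queries. Lemma~\ref{lemma:half} runs the first half forwards and the second half backwards in superposition, which takes $n/2+1$ queries. For $n=4$ and $n=6$, the result agrees with the values reported in \cite{MM20b}.
\end{remark}

\subsection{The Gap Between Exact Quantum Query Complexity and Sum-of-Squares Degree}
\sos*
\begin{proof}
The value of $Q_E(f)$ follows from Theorem~\ref{th:monomials}. Let $H_1$ and $H_2$ be the $\pm1$-valued versions of the two copies of $\AND_b$. Both have degree $b$, and
\[
f=\Bigl(\frac{H_1-H_2}{2}\Bigr)^2,\qquad1-f=\Bigl(\frac{H_1+H_2}{2}\Bigr)^2.
\]
Thus $\sdeg(f)\le b$. Conversely, $\sdeg(f)\ge\deg(f)/2=b$.
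\end{proof}

\begin{remark}
This function can be computed with bounded error using $b+O(\sqrt b)$ queries \cite{vD98}, as can every function on $2b$ bits. So the lower bound $\floor{3b/2}$ follows neither from the sum-of-squares degree nor from any bound that also applies to bounded-error algorithms.
\end{remark}

\subsection{Bent Functions}
For bent functions, the state after a single query already rules out $n/2$ queries.

\bent*
\begin{proof}
Let $F=(-1)^f$, and consider a $T$-query phase algorithm for $f$. Since $\widehat F([n])\ne0$, Lemma~\ref{lemma:twosided} with $t=0$ gives $T\ge n$. Suppose that $T=n$. By the same lemma with $t=1$, there are fixed vectors $w_0,\dots,w_n$ such that
\[
\psi_1(x)=w_0+\sum_{i=1}^n(-1)^{x_i}w_i,
\]
and $\deg(F\psi_1)\le n-1$. Hence the coefficient of $\chi_{[n]}$ in $F\psi_1$ vanishes:
\[
\widehat F([n])\,w_0+\sum_{i=1}^n\widehat F([n]\setminus\{i\})\,w_i=0.
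\]
Because $f$ is bent, each ratio $\widehat F([n]\setminus\{i\})/\widehat F([n])$ is $\pm1$. Choose $a\in\B^n$ so that $(-1)^{a_i}$ equals this ratio for every $i$. Then $\psi_1(a)=0$, which is impossible for a unit vector.

Therefore $\Qp(f)\ge n+1$. Since $n$ is even, Lemma~\ref{lemma:half} gives $Q_E(f)\ge n/2+1$.
\end{proof}

Together with Theorem~\ref{th:monomials}, this shows that the minimum of $Q_E$ over all bent functions on $n$ variables is exactly $n/2+1$.

\section{The Exact Quantum Query Complexity of Polynomials of Small Pathwidth}\label{sec:pw}
When the summands share variables, Theorem~\ref{th:upper} pays for each occurrence of a variable. In this section, we keep a variable in the workspace for as long as it is needed, so that it is loaded only once.

\pathwidth*
\begin{proof}
Let $X_1,\dots,X_L$ be a path decomposition whose largest bag has size $w=p+1\le n$. For $i\in[n]$, let $\tau(i)$ be the index of the first bag containing $i$. Relabel the variables so that $\tau(1)\le\cdots\le\tau(n)$. Algorithm~\ref{al:pathwidth} uses $w$ qubits. Its schedule does not depend on the input.

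\begin{algorithm}[ht]
\caption{A phase algorithm for $f$ from a path decomposition.}\label{al:pathwidth}
Load $x_1,\dots,x_w$ into the $w$ qubits\;
\For{$s=w+1$ \KwTo $n$}{
Choose a stored variable $x_i$ with $i\notin X_{\tau(s)}$, and replace it by $x_s$\;
}
Erase the $w$ stored variables\;
During the above, for each $k$, apply the phase $(-1)^{f_k(x)}$ at the first moment when all variables of $S_k$ are stored\;
\end{algorithm}

The choice in the loop is always possible. The bag $X_{\tau(s)}$ contains $s$ and at most $w-1$ other elements, while $w$ variables other than $x_s$ are stored. The chosen variable satisfies $\tau(i)\le\tau(s)$ and $i\notin X_{\tau(s)}$. By the interval property, $i$ lies in no bag with index at least $\tau(s)$.

We check that every phase is applied. Each $S_k$ is contained in some bag $X_\ell$. Let $s$ be the largest index with $\tau(s)\le\ell$, and consider the moment just after $x_{\max\{s,w\}}$ is loaded. All variables of $X_\ell$ have been loaded by then. Every replacement so far has loaded a variable $x_{s'}$ with $\tau(s')\le\ell$, so the variable it removed is not in $X_\ell$. Hence all variables of $S_k$ are stored at this moment.

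The phases are functions of the stored bits and need no queries. By Lemma~\ref{lemma:replace}, the algorithm makes $w+(n-w)+w=n+p+1$ queries, and it returns the workspace to zero. Lemma~\ref{lemma:half} now gives $Q_E(f)\le\ceil{(n+p+1)/2}=\floor{(n+p)/2}+1$.
\end{proof}

\begin{remark}
The bound is optimal up to one query for all $0\le p<n$. A direct sum of monomials whose largest monomial has size $p+1$ has pathwidth $p$. By Theorem~\ref{th:monomials}, it needs $\floor{(n+p+1)/2}$ queries.
\end{remark}

\begin{remark}
The quadratic form $\bigoplus_{\{i,j\}\in E}x_ix_j$ of a graph $([n],E)$ has that graph as its interaction graph. Forests have pathwidth $O(\log n)$, and planar graphs have pathwidth $O(\sqrt n)$ \cite{Bod98}. Their quadratic forms can thus be computed exactly with $n/2+O(\log n)$ and $n/2+O(\sqrt n)$ queries, respectively. When the form is bent, Theorem~\ref{th:bent} shows that the leading term is optimal.
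\end{remark}

\section{Conclusion}\label{sec:con}
We have shown that inner product has exact quantum query complexity $n/2+1$, and we have given a formula for all direct sums of monomials. Both results follow from upper and lower bounds for the XOR of arbitrary Boolean functions. We have determined the smallest value of $Q_E$ among bent functions. We have not determined the largest, even within the Maiorana--McFarland subclass of \cite{MM20b}, so that part of the question of Mukherjee and Maitra remains open. We also do not know whether every quadratic form over $\mathbb F_2$ can be computed exactly with $n/2+o(n)$ queries.

\end{document}
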